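\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\GF}[1]{\mathrm{GF}(#1)}
\newcommand{\PGv}[1]{\mathrm{PG}(#1)}
\newcommand{\Afold}{\mathfrak{F}}

\begin{document}

\title{On Additively Maximal Codes That Are Not Maximal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alderson and G\'acs proved that every extendable linear code has a linear extension. Alderson recently showed that the analogous statement for additive $(n,k,d)_{q^m/q}$-codes fails when $m=k=2$ and $q$ is a square, and when $(q,m,k)=(2,3,2)$. We prove that it fails for every prime power $q$ whenever $m\ge3$ and $k\ge2$. For $m=2$ it fails for all $k\ge2$ unless $q$ is a prime at most $13$, for all $k\ge3$ if $q\in\{3,7,11,13\}$, and for all $k\ge31$ if $q=5$. In particular, Alderson's conjecture on $(n,2,d)_{p^2/p}$-codes is false for every prime $p\ge17$. Over alphabets with more than four symbols, this decides the question for all but $32$ triples $(q,m,k)$.
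\end{abstract}

\section{Introduction}\label{sec:intro}

Let $q$ be a prime power and let $m,k$ be positive integers. A $\GF q$-subspace $C$ of $\GF{q^m}^n$ with $q^{km}$ words and minimum Hamming distance $d$ is called an \textit{additive $(n,k,d)_{q^m/q}$-code}. It is \textit{faithful} if each coordinate takes all $q^m$ values. We say that $C$ is \textit{extendable} if one symbol of $\GF{q^m}$ can be appended to each word so that the minimum distance becomes $d+1$, and \textit{maximal} otherwise. The extension is \textit{additive} if the longer code is again $\GF q$-linear, and $C$ is \textit{additively maximal} if it has no such extension. We study the following question.

\begin{quote}
\textit{For which triples $(q,m,k)$ is every additively maximal $(n,k,d)_{q^m/q}$-code maximal?}
\end{quote}

Such a triple will be said to have the \textit{extension property}. All triples with $m=1$ have it, by a theorem of Alderson and G\'acs~\cite{AG}. So do those with $k=1$, as one may then append the message itself.

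The case $m,k\ge2$ was taken up by Alderson~\cite{Ald}. He established the extension property for $(2,2,2)$, $(3,2,2)$ and $(2,2,3)$, and gave counterexamples for $(2,3,2)$ and for $(q,2,2)$ with $q$ a square. He conjectured that $(p,2,2)$ has the property for every prime $p$ \cite[Conjecture~8.1]{Ald}. He also asked what happens for $m=2$ and $k\ge3$, for the remaining non-prime $q$, and for $m\ge3$ \cite[Problems~9.1--9.3]{Ald}. Our main result shows that the property almost always fails.

\begin{thm}\label{thm:main}
Let $q$ be a prime power and let $m,k\ge2$. In each of the following cases there is a faithful additive $(n,k,d)_{q^m/q}$-code that is extendable and has no additive extension:
\begin{itemize}
\item[(i)] $m\ge3$;
\item[(ii)] $m=2$ and $q\notin\{2,3,5,7,11,13\}$;
\item[(iii)] $m=2$, $q\in\{3,7,11,13\}$ and $k\ge3$;
\item[(iv)] $m=2$, $q=5$ and $k\ge31$.
\end{itemize}
\end{thm}

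Parts (i) and (ii) settle the existence questions in Problems~9.3 and~9.2 of~\cite{Ald}, and (ii) disproves the conjecture for every prime $p\ge17$. Together with the positive result for $(3,2,2)$, the theorem gives the following.

\begin{cor}\label{cor:main}
Let $m,k\ge2$ and $q^m>4$. Suppose that $(q,m,k)$ is none of the $32$ triples
\[
(7,2,2),\quad(11,2,2),\quad(13,2,2),\quad(5,2,k)\ \text{ with }\ 2\le k\le30 .
\]
Then $(q,m,k)$ has the extension property if and only if it equals $(3,2,2)$.
\end{cor}

We do not decide these $32$ triples, nor the quaternary triples $(2,2,k)$ with $k\ge4$.

Section~\ref{sec:ext} reduces Theorem~\ref{thm:main} to finding functions whose graphs determine no large flat of directions. Section~\ref{sec:ovoid} obtains such functions from scattered linear sets and from ovoids of quadrics. Sections~\ref{sec:prime}, \ref{sec:small} and~\ref{sec:five} treat $m=2$ for the primes $p\ge17$, for $p=7,11,13$, and for $p=5$. The remaining cases are discussed in Section~\ref{sec:remarks}. All the finite verifications are small enough to be done by hand, and the data for them are included.

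\section{Extensions, Transversals, and Graphs of Functions}\label{sec:ext}

We use the geometric model of~\cite{Ald}. Let $m,k\ge2$, let $V=\GF q^{km}$, and let $\Pi=\PGv V$. A faithful additive code is the image of an injective map $(\rho_1,\ldots,\rho_n)$, where each $\rho_j:V\to\GF{q^m}$ is $\GF q$-linear and onto. The flats $\PGv{\ker\rho_j}$ are its \textit{null flats}. The points of $\Pi$ lying on the greatest number of null flats, namely $n-d$, are its \textit{fat points}, and $\Afold$ denotes the set of these. For $T\subseteq V$ put
\[
D(T)=\{[x-y]:x,y\in T,\ x\ne y\}\subseteq\Pi .
\]
We call $T$ a \textit{transversal} of $\Afold$ if $D(T)$ misses $\Afold$.

\begin{prop}[{\cite[Lemma~3.3 and Proposition~3.4]{Ald}}]\label{prop:model}
The code is extendable exactly when $V$ is a disjoint union of $q^m$ transversals of $\Afold$. It has an additive extension exactly when $\Afold$ misses some $(km-m-1)$-flat of $\Pi$.
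\end{prop}

In~\cite{Ald} the required sets $\Afold$ are realized by counting arguments special to each example. In fact $\Afold$ can be prescribed freely. The construction below is in the spirit of the duality between point multiplicities and weights used by Brouwer and van Eupen~\cite{BvE}.

\begin{lem}\label{lem:real}
Every set $F$ of at least two points of $\Pi$ is the set of fat points of a faithful additive $(n,k,d)_{q^m/q}$-code.
\end{lem}

\begin{proof}
Let $a$ be the number of $(km-m-1)$-flats through a point, and $b$ the number through two distinct points. These flats are proper, so $a>b$. For each $P\in F$ take all $a$ of them through $P$ as null flats, keeping repetitions, so that $n=a|F|$. A point of $F$ lies on $a+(|F|-1)b$ null flats, and any other point lies on $|F|b$. The first number exceeds the second. It is also less than $n$, so the encoding map is injective.
\end{proof}

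\begin{defn}
A linear map $A:\GF q^r\to\GF q^s$ is a \textit{slope} of a function $f:\GF q^r\to\GF q^s$ if for every $v\ne0$ there are $x\in\GF q^r$ and $t\in\GF q^*$ with
\[
f(x+tv)-f(x)=tAv .
\]
A function without a slope is an \textit{$(r,s)$-obstruction} over $\GF q$.
\end{defn}

Let $T$ be the graph of $f$ and let $W=0\times\GF q^s$. Since $D(T)$ misses $\PGv W$, the $(r-1)$-flats inside $D(T)$ are given by the graphs of the slopes of $f$; cf.\ \cite[Remark~8.2]{Ald}. Up to a choice of coordinates, an $(r,s)$-obstruction is therefore a subset $T$ of an $(r+s)$-dimensional space such that $T$ meets every coset of some $s$-dimensional subspace exactly once and $D(T)$ contains no $(r-1)$-flat.

\begin{prop}\label{prop:code}
Suppose there is an $(r,s)$-obstruction over $\GF q$. If $m\ge s$ and $(k-1)m\ge r$, then some faithful additive $(n,k,d)_{q^m/q}$-code is extendable and has no additive extension.
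\end{prop}

\begin{proof}
Let $f$ be the obstruction, and define $f':\GF q^{km-m}\to\GF q^m$ by $f'(x,x')=(f(x),0)$. A slope of $f'$ would restrict to a slope of $f$, so $f'$ has none. Let $T\subseteq V$ be the graph of $f'$ and let $W=0\times\GF q^m$. The set $\Pi\setminus D(T)$ contains $\PGv W$, so by Lemma~\ref{lem:real} it is the set $\Afold$ of some code. The $q^m$ translates $T+w$, $w\in W$, are transversals of $\Afold$ and partition $V$. On the other hand, every $(km-m-1)$-flat meets $\Afold$. Now apply Proposition~\ref{prop:model}.
\end{proof}

\section{Linear Sets and Ovoids:\\ Counterexamples for Non-Prime $q$ and for $m\ge3$}\label{sec:ovoid}

For non-prime $q$ an obstruction is already available, namely the scattered linear set of \cite[Proposition~6.2]{Ald}. We include a short proof.

\begin{prop}\label{prop:nonprime}
If $q=p^e$ with $p$ prime and $e\ge2$, then $f(x,y)=(x^p,y^p)$ is a $(2,2)$-obstruction over $\GF q$.
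\end{prop}

\begin{proof}
A slope must send each $(x,y)\ne0$ to a nonzero multiple of $(x^p,y^p)$. It is therefore a diagonal matrix $\mathrm{diag}(a,b)$ with $a\ne0$, and $ay^p=by$ for all $y\in\GF q$. This is impossible, as $q>p$.
\end{proof}

Over prime fields we use quadrics. An \textit{ovoid} of the parabolic quadric $Q(6,q)$ or of the hyperbolic quadric $Q^+(7,q)$ is a set of $q^3+1$ of its points, no two of which are perpendicular. The quadric $Q(6,3)$ has an ovoid (Thas~\cite{Thas}, Kantor~\cite{Kantor}), and $Q^+(7,p)$ has an ovoid for every prime $p$ (Conway, Kleidman and Wilson~\cite{CKW}). The affine description of an ovoid used below is standard.

\begin{thm}\label{thm:ovoid}
There is a $(3,2)$-obstruction over $\GF3$, and there is a $(3,3)$-obstruction over $\GF p$ for every prime $p$.
\end{thm}

\begin{proof}
Take an ovoid of $Q(6,q)$ or of $Q^+(7,q)$, and put $s=2$ or $s=3$ respectively. Choose coordinates $(X_0,v,X_\infty)$, with $v\in\GF q^{3+s}$, such that the quadric is $X_0X_\infty=Q(v)$ and the ovoid contains $(0,0,1)$. Here $Q$ is a quadratic form that vanishes on some $s$-dimensional subspace $W$.

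The other points of the ovoid are not perpendicular to $(0,0,1)$. They are therefore the points $(1,v,Q(v))$ with $v$ in some set $T$ of size $q^3$. The polar form takes the value $Q(v-v')$ on two such points, so $Q(v-v')\ne0$ for distinct $v,v'\in T$. Hence $T$ meets each of the $q^3$ cosets of $W$ exactly once. A quadratic form in three variables over a finite field has a nontrivial zero, so $D(T)$ contains no plane.
\end{proof}

\section{The Prime Case: $p\ge17$}\label{sec:prime}

\begin{thm}\label{thm:prime}
There is a $(2,2)$-obstruction over $\GF p$ for every prime $p\ge17$.
\end{thm}

We replace the missing subfield by intervals of length about $\sqrt p$. Integers are read modulo $p$ where appropriate. We write $[a,b]=\{a,a+1,\ldots,b\}$ and $E_L=\{\pm1,\ldots,\pm L\}$. For a function $g:\GF p\to\GF p$ put
\[
U_i=\{x'-x:g(x')-g(x)=i\},\qquad N_\infty=U_0\setminus\{0\},\qquad N_b=\{i\ne0:ib\in U_i\},
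\]
where $b\in\GF p^*$. We call $N_\infty$ and the sets $N_b$ the \textit{chord sets} of $g$. Each is closed under negation. We say that sets $N,N'\subseteq\GF p^*$ \textit{cover} if the set of quotients $N/N'$ is all of $\GF p^*$. This is a symmetric relation, and it is unaffected by multiplying either set by a nonzero scalar.

\begin{lem}\label{lem:product}
If no chord set of $g$ and chord set of $g'$ cover, then $f(x,y)=(g(x),g'(y))$ is a $(2,2)$-obstruction.
\end{lem}

\begin{proof}
Taking $v=(1,0)$ and $v=(0,1)$ shows that a slope of $f$ has the form $\mathrm{diag}(a,a')$. Let $\Lambda$ be the set of $t\ne0$ such that $g(x+t)-g(x)=at$ for some $x$. Define $\Lambda'$ from $g'$ and $a'$ in the same way. Taking $v=(\rho,1)$ shows that every $\rho\ne0$ lies in $\Lambda/\Lambda'$. But $\Lambda=N_\infty$ if $a=0$ and $\Lambda=bN_b$ if $a=1/b$, and likewise for $\Lambda'$.
\end{proof}

Put $M=\lfloor\sqrt p\rfloor$ and $K=\lfloor p/M\rfloor$. Since $p$ is prime, $KM<p$ and $K\in\{M,M+1\}$. For a sequence $\pi=(\pi_0,\ldots,\pi_K)$ of distinct residues we take
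\[
g(x)=\pi_{\lfloor x/M\rfloor}\qquad(0\le x<p).
\]
Then $N_\infty=E_{M-1}$. Except when $p=23$, the sequence $\pi$ will be a permutation of $0,\ldots,K$, so that all chord sets of $g$ lie in $E_K$. We use two observations. First,
\begin{equation}\label{eq:M}
M\notin E_{M-1}/E_L\qquad\text{if }M(L+1)\le p,
\end{equation}
because $M\le Mj\le p-M$ for $1\le j\le L$. Second, if chord sets $N\subseteq E_K$ and $N'\subseteq E_L$ cover, then
\begin{equation}\label{eq:i}
i\in N\text{ and }1\in N'\qquad\text{whenever }2i>K\text{ and }iL+K<p,
\end{equation}
because $i\in N/N'$ while $K<ij<p-K$ for $2\le j\le L$.

\begin{proof}[Proof of Theorem~\ref{thm:prime} for $p\ge47$]
Define $h$ and $\tau=(\tau_0,\ldots,\tau_{h-1})$ by
\[
h=4,\ \ \tau=(1,0,3,2)\quad\text{if }p\le71,\qquad\quad h=5,\ \ \tau=(0,3,1,4,2)\quad\text{if }p\ge73,
\]
and put $c=K+1-h$. Then
\begin{equation}\label{eq:num}
K+1\ge2h,\qquad(c+2)M+K<p,\qquad(h+4)M-4<p .
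\end{equation}
For $p\ge73$ these follow from $K\ge9$ and $KM<p$. For $p=47,53,59,61,67,71$ they follow from $(M,K)=(6,7),(7,7),(7,8),(7,8),(8,8),(8,8)$ respectively.

Define $\pi$ as follows. For $0\le j<h$, place the value $j$ in position $\tau_j$ and the value $c+j$ in position $c+\tau_j$. Place every other value $j$ in position $j$.

\smallskip
\noindent\textit{Claim: no set $N_b$ with $b\in\GF p^*$ contains all of $c$, $c+1$, $c+2$.}

For $l\in\{0,1,2\}$, two values of $g$ differing by $c+l$ have the form $j$ and $c+j+l$, with $0\le j\le j+l<h$. So if $c+l\in N_b$, then
\[
(c+l)b\equiv(c+d_l)M+e_l\pmod p,
\]
where $|e_l|\le M-1$ and $d_l=\tau_{j+l}-\tau_j$ for some $j$. If $h=4$ then $d_0=0$, $d_1\in\{-1,3\}$ and $d_2=2$. If $h=5$ then $d_0=0$, $d_1\in\{-2,3\}$ and $d_2=1$. In both cases $d_0-2d_1+d_2=\pm h$. The three congruences together would therefore make $p$ divide $\pm hM+e_0-2e_1+e_2$. The absolute value of this integer lies between $4$ and $(h+4)M-4$, contrary to~\eqref{eq:num}. This proves the Claim.

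\smallskip
Take $g'=g$ if $K=M$, and $g'(x)=\lfloor x/K\rfloor$ for $0\le x<p$ if $K=M+1$. In either case all chord sets of $g'$ lie in $E_M$. Suppose that chord sets $N$ of $g$ and $N'$ of $g'$ cover. By~\eqref{eq:num} we may apply~\eqref{eq:i} with $L=M$ and $i=c,c+1,c+2$, and the Claim then gives $N=N_\infty=E_{M-1}$. If $K=M+1$, this contradicts~\eqref{eq:M} with $L=M$. If $K=M$, then $N'=E_{M-1}$ as well by symmetry, which contradicts~\eqref{eq:M} with $L=M-1$. So Lemma~\ref{lem:product} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime} for $17\le p\le43$]
Take $g'=g$, with $\pi$ as in the table. Each $U_i$ is obtained by subtracting the intervals on which $g$ is constant.
\begin{center}\small
\begin{tabular}{c|c|l}
$p$&$\pi$&\\ \hline
$17,19$&$(0,2,1,3,4)$&$U_2=[1,7]\cup[9,p-5]$, \ $U_3=[5,15]$, \ $U_4=[13,p-1]$\\ \hline
$29$&$(1,0,2,4,3,5)$&$U_1=[6,14]\cup[20,28]$, \ $U_3=[11,19]$, \ $U_5=[16,23]$\\ \hline
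$37,41$&$(0,1,3,2,5,4,6)$&$U_4=[13,23]\cup[25,35]$, \ $U_5=[19,p-7]$, \ $U_6=[31,p-1]$\\ \hline
$31$&$(2,5,4,6,1,0,3)$&$U_1=[6,15]\cup[22,30]$, \ $U_2=[1,14]$,\\
&&$U_4=[11,20]$, \ $U_6=[17,25]$\\ \hline
$43$&$(1,0,3,2,5,4,7,6)$&$U_1=[13,23]\cup[32,42]$, \ $U_2=[7,17]$,\\
&&$U_4=[19,29]$, \ $U_6=[31,41]$\\ \hline
$23$&$(0,1,2,10,11,12)$&$U_1=U_8=[1,7]$, \ $U_2=U_9=[5,11]$, \ $U_{10}=[9,15]$,\\
&&$U_{11}=[1,6]\cup[13,19]$, \ $U_3=\cdots=U_7=\emptyset$
\end{tabular}
\end{center}
Suppose that chord sets $N,N'$ of $g$ cover. By Lemma~\ref{lem:product} it suffices to reach a contradiction.

\smallskip
\noindent\textit{Case $p\in\{17,19,29,37,41\}$.} Here $K=M$. By~\eqref{eq:i} and symmetry, both sets contain $1$ and every $i$ with $M/2<i<M$. By~\eqref{eq:M} one of them, say $N$, contains $M$. So $N=N_b$ for some $b\in\GF p^*$.

For $p=29$, the condition $1,3\in N_b$ gives $b\in\{6,14,23,24,25\}$, and then $5b\notin U_5$. For $p=37$ and $p=41$, the condition $5,6\in N_b$ gives $b\in\{6,12\}$ and $b\in\{6,12,13\}$ respectively, and then $4b\notin U_4$. These are contradictions.

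For $p=17$ and $p=19$, the condition $3,4\in N_b$ gives $b\in\{4,8,16\}$ and $b\in\{4,8,9\}$ respectively, and then $2b\notin U_2$. Hence $N=\pm\{1,3,4\}$, and either $N'=N$ or $N'\subseteq E_3$. In the first case $2\notin N/N'$, and in the second $2/3\notin N/N'$.

\smallskip
\noindent\textit{Case $p\in\{31,43\}$.} Here $K\le7$ and $5K<p$. By~\eqref{eq:i} with $L=K$, both sets contain $1$ and $4$. The condition $1,4\in N_b$ gives $b\in\{11,12,26,27,28\}$ for $p=31$, and $b\in\{16,17,18,37,38,39\}$ for $p=43$. For each of these values, $2b\notin U_2$ and $6b\notin U_6$. Also $6\notin N_\infty$. By~\eqref{eq:M} we may assume $N\ne N_\infty$, so $2\notin N$ and $6\notin N'$. Since $5K<p$, the only solutions of $3i\equiv2j$ with $i,j\in E_K$ are $(i,j)=\pm(2,3)$ and $\pm(4,6)$. Hence $2/3\notin N/N'$.

\smallskip
\noindent\textit{Case $p=23$.} For $1\le i\le11$ the nonempty sets $B_i=\{b:ib\in U_i\}$ are
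\begin{align*}
B_1&=[1,7],&B_2&=\{3,4,5,14,15,16,17\},\\
B_8&=\{3,6,9,12,15,18,21\},&B_9&=\{1,6,11,14,16,19,21\},\\
B_{10}&=\{1,6,8,13,15,17,22\},&B_{11}&=\{8\}\cup[10,21].
\end{align*}
So every chord set has at most three elements up to sign, except for $N_6=\pm\{1,8,9,10\}$ and $N_{15}=10N_6$. Logarithms to the base $2$ identify $\GF{23}^*/\{\pm1\}$ with $\mathbb Z_{11}$, and $N_6$ with $X=\{0,3,5,7\}$.

Two sets of size at most three have at most nine differences, and $1\notin X-X$. It remains to see that three translates of $X$ cannot cover $\mathbb Z_{11}$. If they did, exactly one pair of them would intersect, and in exactly one point. Now $X$ and $X+a$ are disjoint only for $a=\pm1$, so the translates would be $X+a-1$, $X+a$, $X+a+1$ for some $a$. But $|X\cap(X+2)|=2$.
\end{proof}

\section{Counterexamples with $k=3$ for $p=7,11,13$}\label{sec:small}

For smaller primes we allow two more variables.

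\begin{prop}\label{prop:1113}
There is a $(4,2)$-obstruction over $\GF p$ for $p=11$ and $p=13$.
\end{prop}

\begin{proof}
Let $g(x)=\lfloor3x/p\rfloor\in\{0,1,2\}$ for $0\le x<p$, and put $h(x_1,x_2)=g(x_1)+3g(x_2)$. We first show that for every linear form $\ell$ on $\GF p^2$ there is a vector $u\ne0$ such that, for all $x$ and all $t\ne0$,
\begin{equation}\label{eq:thin}
h(x+tu)-h(x)=t\ell(u)\quad\Longrightarrow\quad t\in E_2 .
\end{equation}
If $\ell(e_1)\ne0$, take $u=e_1/\ell(e_1)$. If $\ell(e_2)\ne0$, take $u=3e_2/\ell(e_2)$. In both cases the equation says that $t$ is a difference of two values of $g$. If $\ell=0$, take $u=(1,2)$. The value of $h$ determines $g(x_1)$ and $g(x_2)$, so the equation forces both $t$ and $2t$ into $E_3$ when $p=11$, and into $E_4$ when $p=13$. Again $t\in E_2$.

Now put $f(x,y)=(h(x),h(y))$ for $x,y\in\GF p^2$. A slope of $f$ has the form $(x,y)\mapsto(\ell(x),\ell'(y))$. Choose $u$ and $u'$ for $\ell$ and $\ell'$ as in~\eqref{eq:thin}. The vector $v=(u,3u')$ then yields $t$ with $t\in E_2$ and $3t\in E_2$, which is impossible.
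\end{proof}

\begin{prop}\label{prop:7}
There is a $(4,2)$-obstruction over $\GF7$.
\end{prop}

\begin{proof}
Let $H=\GF7^3$, and work in the $6$-dimensional space $H\oplus\langle e_1,e_2,e_3\rangle$. Let $\omega_1=(1,-2,0)\in H$, and let $\omega_2,\omega_3$ be its cyclic shifts. Put
\[
T_0=\{0,1\}^3\setminus\{(1,1,1)\}\subseteq H,\qquad T_j=\{ye_j+\lfloor y/3\rfloor\omega_j:0\le y\le6\}\quad(j=1,2,3),
\]
and $T=T_0+T_1+T_2+T_3$. The form $z_1+2z_2+4z_3$ on $H$ maps $T_0$ bijectively onto $\GF7$. Hence $T$ meets every coset of its $2$-dimensional kernel exactly once.

Suppose that $\PGv U\subseteq D(T)$ with $\dim U=4$. Then $U\cap H\ne0$, so $U$ contains a nonzero vector $u$ of
\[
\Delta=T_0-T_0=\{0,\pm1\}^3\setminus\{\pm(1,1,1)\}.
\]
Using the cyclic symmetry of $T$, and changing the sign of $u$ if necessary, we may assume that $u$ is one of $(0,0,1)$, $(1,0,1)$, $(-1,0,1)$, $(-1,-1,1)$.

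On $H_1=H\oplus\langle e_1\rangle$ define $\psi(z+ye_1)=(2z_1+z_2,\,z_3)$. The kernel of $\psi$ is $\langle\omega_1,e_1\rangle$, which contains $T_1$. The form $2z_1+z_2$ takes the values $0,2,-2,-3$ on the four vectors just listed, and the values $\pm1$ on the other four vectors of $\Delta$ with $z_3=1$. Consequently:
\begin{itemize}
\item[(a)] $\psi(\Delta)$ contains no nonzero multiple of $(3,1)$;
\item[(b)] if $z\in\Delta$ and $\psi(z)=t\psi(u)$ with $t\ne0$, then $t=\pm1$ and $z=tu$.
\end{itemize}
The differences of $T$ lying in $H_1$ form the set $\Delta+(T_1-T_1)$. So by~(a), $\psi$ does not map $U\cap H_1$ onto $\GF7^2$. Since $\dim(U\cap H_1)\ge2$, there is a nonzero $v\in U\cap\ker\psi$. For each $\lambda\in\GF7$, some nonzero multiple of $u+\lambda v$ lies in $\Delta+(T_1-T_1)$, and (b) gives $\lambda v\in T_1-T_1$.

However, every vector of $T_1-T_1$ can be written as $ye_1+j\omega_1$ with $|j|\le2$, and with $|y|\le2$ when $j=0$. So $T_1-T_1$ contains no $1$-dimensional subspace, a contradiction.
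\end{proof}

\section{Counterexamples for $p=5$}\label{sec:five}

Over $\GF5$ we add up a family of functions of separate variables. The family is symmetric enough that only a few pairs of its members need to be examined.

A \textit{type} is a pair $\tau=(\pm w,L)$, where $L$ is a $1$-dimensional subspace of $\GF5^2$ and $w\in\GF5^2\setminus L$. There are $60$ types. For each of them fix $w$ and a generator $z_0$ of $L$, and put $\phi_\tau(x)=x^4w+x^3z_0$.

\begin{thm}\label{thm:five}
The function $f\bigl((x_\tau)_\tau\bigr)=\sum_\tau\phi_\tau(x_\tau)$ is a $(60,2)$-obstruction over $\GF5$.
\end{thm}

\begin{proof}
Suppose that $A$ is a slope of $f$. Put $\Delta_\tau(t)=\{\phi_\tau(x+t)-\phi_\tau(x):x\in\GF5\}$. For $t\ne0$ and $z=t^3z_0$ we have
\[
\Delta_\tau(t)=\{z-w,\ z+w,\ 2z,\ -z\},\qquad\Delta_\tau(2t)=\{-2z-w,\ -2z+w,\ z,\ 2z\}.
\]
For each type choose $t\ne0$ such that $a=tAe_\tau$ lies in $\Delta_\tau(t)$, and put
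\[
P=(\Delta_\tau(t)-a)\setminus\{0\},\qquad Q=\Delta_\tau(2t)-2a .
\]
Give $\tau$ the \textit{label} $\alpha(w,z)$, $\alpha(w,-z)$, $\sigma(w,z)$ or $\delta(w,2z)$ according as $a=z-w$, $z+w$, $2z$ or $-z$. Up to the signs of their elements, $P$ and $Q$ are then as follows. The element after the semicolon occurs in $Q$ with both signs.
\[
\begin{array}{c|l|l}
\text{label}&P&Q\\ \hline
\alpha(w,z)&2w,\ w+z,\ w-2z&2w,\ w+z;\ 2w-z\\
\sigma(w,z)&z+w,\ z-w,\ 2z&z+w,\ z-w;\ 2z\\
\delta(w,z)&z+w,\ z-w,\ z&z,\ 2z;\ w
\end{array}
\]
We identify $\alpha(-w,-z)$ with $\alpha(w,z)$, and we ignore the signs of both arguments of $\sigma$ and $\delta$. Thus each type has eight possible labels. The one it receives is said to \textit{occur}.

The \textit{score} of two labels, with sets $P,Q$ and $P',Q'$, is the number of pairs $(x,y)\in P\times Q'$ with $x=\pm y$ plus the number of such pairs in $Q\times P'$. A match with an entry after a semicolon therefore counts twice.

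\smallskip
\noindent\textit{Claim 1. Two occurring labels of different types have score at least $2$.}

Let $\epsilon=\pm1$ and $v=te_\tau+2\epsilon t'e_{\tau'}$, so that $Av=a+2\epsilon a'$. As $A$ is a slope, $sAv\in\Delta_\tau(st)+\Delta_{\tau'}(2\epsilon st')$ for some $s\ne0$. Changing the sign of $s$ if necessary, we may take $s\in\{1,2\}$. Note that $0\notin Q$ and $0\notin Q'$. If $s=1$ we obtain $(x,y)\in P\times Q'$ with $x=-\epsilon y$. If $s=2$ we obtain $(x,y)\in Q\times P'$ with $x=\epsilon y$. The two values of $\epsilon$ make distinct contributions to the score, proving the claim.

\smallskip
Given any basis $(b_1,b_2)$ of $\GF5^2$, write $xy$ for the vector $xb_1+yb_2$. The following tables give the scores of various labels against the label in the top row.
\begin{center}\footnotesize
$\begin{array}{c|c|c|c}
&P&Q&\text{score}\\ \hline
\alpha(10,01)&20,11,13&20,11;24&\\ \hline
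\alpha(11,01)&22,12,14&22,12;21&0\\
\alpha(11,02)&22,13,12&22,13;20&3\\
\alpha(11,03)&22,14,10&22,14;24&0\\
\alpha(11,04)&22,10,13&22,10;23&0\\
\sigma(11,01)&12,10,02&12,10;02&0\\
\sigma(11,02)&13,14,01&13,14;01&1\\
\delta(11,01)&12,10,01&01,02;11&2\\
\delta(11,02)&13,14,02&02,01;11&2\\ \hline
\alpha(13,04)&21,12,10&21,12;22&0\\
\multicolumn{4}{c}{}
\end{array}$
\quad
$\begin{array}{c|c|c|c}
&P&Q&\text{score}\\ \hline
\delta(10,01)&11,14,01&01,02;10&\\ \hline
\alpha(10,21)&20,24,23&20,24;01&2\\
\alpha(10,42)&20,02,24&20,02;22&1\\
\alpha(10,13)&20,23,11&20,23;12&0\\
\alpha(10,34)&20,11,02&20,11;14&4\\
\sigma(10,21)&24,11,13&24,11;13&1\\
\sigma(10,13)&23,02,21&23,02;21&1\\
\delta(10,21)&24,11,21&21,13;10&0\\
\delta(10,13)&23,02,13&13,21;10&1\\ \hline
\alpha(31,42)&12,23,02&12,23;20&1\\
\delta(31,42)&23,11,13&13,21;24&0
\end{array}$
\end{center}
The middle block of each table lists all eight labels of one type. As the basis is arbitrary, Claim~1 gives:
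\begin{itemize}
\item[(a)] if $\alpha(w,z)$ occurs, then so does one of $\alpha(w+z,2z)$, $\delta(w+z,z)$, $\delta(w+z,2z)$;
\item[(b)] in any basis, if $\delta(10,01)$ occurs, then so does $\alpha(10,21)$ or $\alpha(10,34)$.
\end{itemize}

\noindent\textit{Claim 2. The labels $\alpha(w,z)$ and $\delta(w+z,z)$ do not both occur.}

In the basis $(w+z,z)$ they are $\alpha(14,01)$ and $\delta(10,01)$. The first has $P=\{23,10,12\}$ and $Q=\{23,10;22\}$. Its scores against $\alpha(10,21)$ and $\alpha(10,34)$ are $1$ and $0$, so the claim follows from~(b).

\smallskip
\noindent\textit{Claim 3. The labels $\alpha(w,z)$ and $\delta(w+z,2z)$ do not both occur.}

Suppose that they do. In the basis $(w+z,2z)$ they are $\alpha(12,03)$ and $\delta(10,01)$. The first has $P=\{24,10,11\}$ and $Q=\{24,10;21\}$, so its score against $\alpha(10,34)$ is $1$. By~(b), $\alpha(10,21)$ occurs. By~(a) and Claim~2, so does $\alpha(31,42)$ or $\delta(31,42)$. Both have score less than $2$ against $\delta(10,01)$, a contradiction.

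\smallskip
By~(a) and Claims~2 and~3, if $\alpha(w,z)$ occurs then so does $\alpha(w+z,2z)$, and hence so does $\alpha(w+3z,4z)$. The last row of the left table rules this out. So no label $\alpha$ occurs, and by~(b) no label $\delta$ occurs. Every type therefore has a label $\sigma$.

Choose a basis in which $\sigma(10,01)$ occurs. The entries of this label are $11,14,02$. The type $(\pm02,\langle10\rangle)$ has the label $\sigma(02,10)$, with entries $12,13,20$, or the label $\sigma(02,20)$, with entries $22,23,10$. In both cases the score against $\sigma(10,01)$ is $0$, contrary to Claim~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Proposition~\ref{prop:code}. Proposition~\ref{prop:nonprime} gives (i) and (ii) for non-prime $q$. For prime $q$, part~(i) follows from Theorem~\ref{thm:ovoid} and part~(ii) from Theorem~\ref{thm:prime}. Part~(iii) follows from Theorem~\ref{thm:ovoid} and Propositions~\ref{prop:1113} and~\ref{prop:7}, since $2(k-1)\ge4$. Part~(iv) follows from Theorem~\ref{thm:five}, since $2(k-1)\ge60$.
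\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:remarks}

By Theorem~\ref{thm:main}, the only pair $(q,m)$ with $m\ge2$ for which the Alderson--G\'acs theorem might hold in every dimension is $(2,2)$. In that case it does hold under an extra hypothesis.

\begin{prop}\label{prop:four}
Let $C$ be an extendable faithful additive $(n,k,d)_{4/2}$-code. If $\Afold$ is a union of lines, then $C$ has an additive extension.
\end{prop}

\begin{proof}
Let $c:V\to\GF2^2$ be a function whose fibres are transversals of $\Afold$. Let $f_1,f_2,f_3$ be the compositions of $c$ with the three nontrivial characters of $\GF2^2$. If $\PGv L$ is a line in $\Afold$, then $c$ is bijective on each coset of $L$. Hence the Fourier coefficient $\widehat f_i(\xi)$ is zero whenever the linear form $\xi$ vanishes on $L$.

Since $f_1f_2f_3=1$, there are forms with $\xi_1+\xi_2+\xi_3=0$ and $\widehat f_i(\xi_i)\ne0$ for each $i$. They restrict to the three nonzero forms on every such $L$. Their common kernel therefore gives a $(2k-3)$-flat missing $\Afold$, and Proposition~\ref{prop:model} applies.
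\end{proof}

\begin{prob}
Does $(2,2,k)$ have the extension property for all $k\ge4$? By Proposition~\ref{prop:model} and Lemma~\ref{lem:real}, this asks whether every $4$-colourable Cayley graph on a binary vector space has a proper colouring that is a linear map to $\GF2^2$. Payan~\cite{Payan} showed that no such graph has chromatic number~$3$.
\end{prob}

\begin{prob}
Decide the $32$ triples left out of Corollary~\ref{cor:main}. In particular, does Alderson's conjecture hold for any of the primes $5$, $7$, $11$, $13$?
\end{prob}

\begin{prob}
The codes given by Lemma~\ref{lem:real} are very long. For a given triple $(q,m,k)$, how short can an extendable, additively maximal code be?
\end{prob}

\end{document}
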